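\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{cmain}[main]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathbf U}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title{The set of bases admitting exactly $k$ expansions is not closed for $k\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k=2,3,\ldots$ let $\B_k$ consist of the bases $q\in(1,2)$ in which some number $x$ has exactly $k$ expansions
\[
x=\frac{d_1}{q}+\frac{d_2}{q^2}+\frac{d_3}{q^3}+\cdots,\qquad d_i\in\{0,1\}.
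\]
Komornik and Kong answered a question of Sidorov by proving that $\B_2$ is closed, and left open the case $k\ge3$. We show that for every $k\ge 3$ the set $\B_k$ is not closed, and is not even a $G_\delta$ set. The proof takes place just below the base $\beta=2\cos(\pi/7)\approx1.80194$, where we establish a rigidity property for the power series that relate two expansions of one number. We also show that $\B_2\cap(1,\beta]$ has Hausdorff dimension one, whereas $\B_k\cap(1,\beta]$ has dimension less than $0.95$ for all $k\ge3$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $q\in(1,2)$. A sequence $d=(d_i)\in\{0,1\}^\N$ is a \emph{$q$-expansion} of the number
\[
\pi_q(d):=\sum_{i=1}^\infty\frac{d_i}{q^i}.
\]
The map $\pi_q$ takes $\{0,1\}^\N$ onto $I_q:=[0,1/(q-1)]$. Write $N_q(x)$ for the number of $q$-expansions of $x\in I_q$. These expansions form a compact set, so $N_q(x)$ is finite, $\aleph_0$ or $2^{\aleph_0}$.

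The two extreme cases are well understood. Erd\H os, Jo\'o and Komornik \cite{EJK} proved that $N_q(x)=2^{\aleph_0}$ throughout the interior of $I_q$ when $q$ is smaller than the golden ratio, and Sidorov \cite{Sid03} proved that this holds almost everywhere in any base. Let $\U_q$ be the set of sequences $d$ with $N_q(\pi_q(d))=1$. By a theorem of Glendinning and Sidorov \cite{GS}, this set is at most countable when $q$ is smaller than the \emph{Komornik--Loreti constant} $q_{KL}\approx1.78723$, and $\pi_q(\U_q)$ has positive Hausdorff dimension when $q>q_{KL}$.

\subsection{The sets $\B_k$}
To study the intermediate cases, Sidorov \cite{Sid09} introduced the sets
\[
\B_k:=\{q\in(1,2): N_q(x)=k\text{ for some }x\in I_q\},\qquad k=2,3,\ldots,\aleph_0 .
\]
He found that $\min\B_2\approx1.71064$, and that for finite $k$ the set $\B_k$ is contained in $\B_2$ and contains a left neighbourhood of $2$. Baker and Sidorov \cite{BS} showed that $\min\B_k\approx1.75488$ for every finite $k\ge3$. Metric results on the numbers with finitely many expansions can be found in \cite{BZ}.

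Sidorov asked whether $\B_2$ is closed. This was settled by Komornik and Kong. Here and below, topological notions refer to the space $(1,2)$.

\begin{theorem}[\cite{KK}]\label{th:KK}
The set $\B_2$ is closed.
\end{theorem}

In the other direction, Zou and Kong \cite{ZK} proved that $\B_{\aleph_0}$ is not closed. The corresponding question for finite $k\ge3$ was left open in \cite{KK}. Our first result answers it.

\begin{main}\label{main:1}
For every $3\le k\le\aleph_0$ the set $\B_k$ is not a $G_\delta$ set. In particular, $\B_k$ is closed only for $k=2$.
\end{main}

One construction works for all $k$ at once. Put
\[
\T:=\bigcup_{3\le k\le\aleph_0}\B_k ,
\]
so that $q\notin\T$ exactly when every $x\in I_q$ has one, two or a continuum of $q$-expansions. Let $\beta=2\cos(\pi/7)\approx 1.80194$ be the root in $(1,2)$ of $x^3-x^2-2x+1$. Equivalently,
\begin{equation}\label{e11}
\pi_\beta\big(1(10)^\infty\big)=1 .
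\end{equation}
This number is known as the \emph{transitive base} (cf.~\cite{ABBK}).

\begin{main}\label{main:2}
For every $\varepsilon>0$ there is a Cantor set $Z\subset\B_2\cap(\beta-\varepsilon,\beta)$ such that
\begin{enumerate}[{\rm(i)}]
\item $Z\cap\bigcap_{3\le k\le\aleph_0}\B_k$ is dense in $Z$;
\item $Z\cap\T$ is meagre in $Z$;
\item every non-empty relatively open subset of $Z$ has Hausdorff dimension at least $\frac{\log3}{2\log\beta}-\varepsilon$.
\end{enumerate}
\end{main}

Consequently $\B_k$ misses a large part of its closure. We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension.

\begin{cmain}\label{cor:3}
For every $3\le k\le\aleph_0$,
\[
\dim_P\big(\overline{\B_k}\setminus\T\big)\ge\frac{\log 3}{2\log\beta}\approx0.9328 .
\]
\end{cmain}

\subsection{The difference set $\B_2\setminus\T$}
Two expansions can also be distinguished from three or more by Hausdorff dimension.

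\begin{main}\label{main:4}
We have
\[
\dim_H\big(\T\cap(1,\beta]\big)\le\frac{\log3}{2\log q_{KL}}<0.95
\qquad\text{and}\qquad
\dim_H\big(\B_2\cap(1,\beta]\big)=1 .
\]
Hence $\dim_H(\B_2\setminus\T)=1$, and for Lebesgue almost every $q\in(1,\beta]$ each $x\in I_q$ has one, two or a continuum of $q$-expansions.
\end{main}

\begin{remark}\mbox{}
\begin{enumerate}
\item Theorem \ref{main:2}(ii) does not follow from Theorem \ref{main:4}, since the lower bound for $\dim_HZ$ is smaller than the upper bound for $\T$. To prove it we must rule out a third expansion for all $x\in I_q$, including numbers unrelated to the construction of $Z$. This is the purpose of Proposition \ref{p:rigid}.
\item We treat only the alphabet $\{0,1\}$, and we do not determine the exact dimension of $\T\cap(1,\beta]$.
\end{enumerate}
\end{remark}

Our proofs borrow three techniques. The first is to confine the relevant tails to a small sofic shift and to move between bases and sequences by H\"older estimates, as Allaart, Baker and Kong \cite[Section 3]{ABK} did for univoque bases in an entropy plateau. The second is transversality for power series \cite{PS,Sol}, including its higher order form (cf.~\cite{Hoc}). The third is the rigidity of embeddings between self-similar sets \cite{EKM,FHR,FW}, of which we prove a version for sets that vary with the base.

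Section \ref{s2} describes the unique expansions in bases $q\le\beta$ and collects two dimension estimates. Theorems \ref{main:1} and \ref{main:2} and Corollary \ref{cor:3} are proved in Section \ref{s3}, and Theorem \ref{main:4} in Section \ref{s4}.

\section{Expansions below the transitive base}\label{s2}

We denote the left shift by $\si$ and the length of a word $w$ by $|w|$. The \emph{reflection} $\overline d$ of a binary word or sequence $d$ is obtained by exchanging $0$ and $1$. A \emph{run} is a string of consecutive equal symbols. For a binary word or sequence $v$, let $\bl v$ be its image under the substitution
\[
0\mapsto01,\qquad 1\mapsto10 .
\]
We call $01$ and $10$ \emph{blocks}. To a binary sequence $d$ we attach the power series $d(z):=\sum_{j\ge1}d_jz^j$, so that $\pi_q(d)=d(1/q)$. For a bounded sequence $e$ put
\[
\varphi_z(e):=\sum_{i\ge1}e_iz^{2i}.
\]
Then for every non-empty binary word $w$,
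\begin{equation}\label{e21}
(w\bl v)(z)=\big(w(01)^\infty\big)(z)+z^{|w|-1}(1-z)\varphi_z(v).
\end{equation}

Call $j$ a \emph{branching position} of $d$ in base $q$ if some other $q$-expansion of $\pi_q(d)$ first differs from $d$ at position $j$. Since $\pi_q$ maps onto $I_q$, this happens if and only if
\begin{equation}\label{e22}
d_j=0\text{ and }\pi_q(\si^jd)\ge1,\qquad\text{or}\qquad d_j=1\text{ and }\pi_q(\overline{\si^jd})\ge1 .
\end{equation}
Thus $\U_q$ consists of the sequences with no branching position, and it increases with $q$. The next lemma is known (cf.~\cite{ABBK}); we include the short proof.

\begin{lemma}\label{l:tails}
If $q\le\beta$, then every non-constant $d\in\U_q$ has the form $w\bl v$.
\end{lemma}

\begin{proof}
We may take $q=\beta$. Since $\pi_\beta(110^\infty)>\pi_\beta((10)^\infty)$, it follows from \eqref{e11} and \eqref{e22} that $d$ contains none of the words
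\begin{equation}\label{e23}
01(10)^j11,\qquad 10(01)^j00\qquad(j\ge0).
\end{equation}
Suppose $d$ contains $0110$ or $1001$, and cut $d$ into pairs of digits from there on. The first pair equal to $00$ or $11$ would complete a word in \eqref{e23}, so every pair is a block. If $d$ contains neither $0110$ nor $1001$, then by \eqref{e23} with $j=0$ it contains neither $011$ nor $100$. In that case $d$ ends with $(01)^\infty$.
\end{proof}

Close to $\beta$ there is a partial converse.

\begin{lemma}\label{l:safe}
For each $K\in\N$ there is $p_K\in[1.8,\beta)$ with the following property. Let $q\in[p_K,\beta]$, $j\ge0$ and $v\in\{0,1\}^\N$. Then every branching position of $0^j\bl v$ is the first position of a block $\bl{v_i}$ such that $v_i\ldots v_{i+K}$ equals $01^K$ or $10^K$.
\end{lemma}

\begin{proof}
For $q\ge1.8$ every sequence of blocks has value at most $\pi_q((10)^\infty)=q/(q^2-1)<1$. So by \eqref{e22} neither the initial zeros nor the second digits of blocks give branching positions. Suppose $v_i=0$ and $v_{i+1}\ldots v_{i+K}\ne1^K$. The tail following the first digit of $\bl{v_i}$ has value at most
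\[
\pi_q\big(1(10)^\infty\big)-q^{-2K}(1-1/q),
\]
and by \eqref{e11} this is less than $1$ when $q$ is close to $\beta$. The case $v_i=1$ is symmetric.
\end{proof}

A sequence $w\bl v$ has one of two parities, according to $|w|$. This is what separates three expansions from two.

\begin{lemma}\label{l:three}
If $q\in\T\cap(1,\beta]$, then at least one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $\pi_q(d)=\pi_q(\tilde d)$ for two distinct eventually constant sequences $d,\tilde d$.
\item $\pi_q(d)=\pi_q(w\bl v)$ for an eventually constant sequence $d$, a word $w$ that is not a prefix of $d$, and some $v$.
\item $\pi_q(w_1\bl{v^1})=\pi_q(w_2\bl{v^2})=\pi_q(w_3\bl{v^3})$ for some $v^1,v^2,v^3$ and words $w_1,w_2,w_3$, none a prefix of another, with $|w_1|=|w_2|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x$ with $3\le N_q(x)\le\aleph_0$. In a countable compact metric space the isolated points are dense, so $x$ has at least three isolated expansions. Each of them has finitely many branching positions, and hence a tail in $\U_q$. By Lemma \ref{l:tails}, each is eventually constant or of the form $w\bl v$. Here $w$ may be lengthened by any number of blocks. If one of the three is eventually constant, we obtain (a) or (b). Otherwise two of them have the same parity, and we obtain (c).
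\end{proof}

We next exhibit many bases in $\B_2$.

\begin{lemma}\label{l:two}
Let $K\in\N$, $p\in[p_K,\beta)$ and $J:=[1/\beta,1/p]$. For all sufficiently large $n$, the following hold for all $u,v\in\{0,1\}^\N$ and $j\in\{2n+1,2n+2\}$.
\begin{enumerate}[{\rm(i)}]
\item The series $D(z):=\bl{01^nv}(z)-(10^j\bl u)(z)$ satisfies $1\le D'\le6$ on $J$, and has a unique zero $z_0\in J$. Moreover $z_0>1/\beta$.
\item If all runs in $u$ and $v$ are shorter than $K$, then $1/z_0\in\B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $n\to\infty$, the series $D$ converges in $C^1(J)$, uniformly in $u,v,j$, to
\[
D_\infty(z):=-z+z^2+z^3+z^5+z^7+\cdots .
\]
We have $D_\infty(1/\beta)=0$ by \eqref{e11}, and $D_\infty'(z)\ge-1+2z+3z^2>1$ on $J\subset[0.55,5/9]$. So for large $n$ we get $D'\ge1$ on $J$ and $D(1/p)>0$. Also $D'(z)\le(1-z)^{-2}<6$. Finally $D(1/\beta)<0$, because
\[
\pi_\beta(\bl{01^nv})\le\pi_\beta\big(01(10)^\infty\big)=1/\beta<\pi_\beta(10^j\bl u).
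\]
This proves (i). In the situation of (ii), Lemma \ref{l:safe} shows that in base $q=1/z_0$ the sequence $\bl{01^nv}$ branches only at its first position, and that $0^j\bl u\in\U_q$. So $\bl{01^nv}$ and $10^j\bl u$ are the only expansions of their common value.
\end{proof}

We close this section with two dimension estimates. The first is the usual bound for H\"older maps, applied to $F^{-1}$ (cf.~\cite{Fal}).

\begin{lemma}\label{l:lower}
Let $W$ be a finite set, $c>0$ and $0<\theta<1$. Suppose $F:W^\N\to\mathbb R$ satisfies $|F(t)-F(\tilde t)|\ge c\theta^i$ whenever $t$ and $\tilde t$ first differ at position $i$. Then $\dim_HF(W^\N)\ge\log\#W/\log(1/\theta)$.
\end{lemma}

\begin{lemma}\label{l:upper}
Let $A\subset\mathbb Z$ be finite, $r\ge0$ an integer, $h$ a real power series with bounded coefficients, and $0<\rho<1$. For $e\in A^\N$ put $f_e(z):=h(z)+z^r(1-z)\varphi_z(e)$. Then
\[
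\dim_H\{z\in(0,\rho]: f_e(z)=0\text{ for some }e\text{ with }f_e\not\equiv0\}\le\frac{\log\#A}{2\log(1/\rho)} .
\]
\end{lemma}

\begin{proof}
Each of these zeros has finite order, so it belongs to one of the countably many sets
\[
E_{\mu,l}:=\{z\in(0,\rho]: f_e^{(\mu)}(z)=0\text{ and }|f_e^{(\mu+1)}(z)|\ge2/l\text{ for some }e\},\qquad\mu\ge0,\ l\ge1 .
\]
Fix $\mu$ and $l$. Divide $[0,\rho]$ into finitely many intervals on each of which every $f_e^{(\mu+1)}$ varies by less than $1/l$. Let $z,\tilde z\in E_{\mu,l}$ lie in the same interval, and suppose the corresponding sequences $e,\tilde e$ agree in their first $m$ terms. By the mean value theorem,
\[
|z-\tilde z|/l\le|f_e^{(\mu)}(\tilde z)|=|f_e^{(\mu)}(\tilde z)-f_{\tilde e}^{(\mu)}(\tilde z)|\le Cm^{\mu}\rho^{2m},
\]
with $C$ independent of $m$. So $E_{\mu,l}$ is covered by $O((\#A)^m)$ sets of diameter $O(m^\mu\rho^{2m})$, and the bound follows.
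\end{proof}

\section{Topology of $\B_k$}\label{s3}

In this section we construct the Cantor set of Theorem \ref{main:2}. Fix an integer $N\ge12$, put $K:=2N+4$, and fix $p\in[p_K,\beta)$. Let $J=[1/\beta,1/p]$, and let $n$ be a multiple of $3$ that is large enough for Lemma \ref{l:two}.

For $z\in J$ we have $0.307<z^2<0.309$, and hence $1-2z^2/(1-z^2)>0.1$. Therefore, if $e,\tilde e\in\{-1,0,1\}^\N$ first differ at position $i$ and $e_i<\tilde e_i$, then
\begin{equation}\label{e31}
0.1\,z^{2i}\le\varphi_z(\tilde e)-\varphi_z(e)\le3z^{2i}\qquad(z\in J).
\end{equation}
In particular, $\varphi_z$ is strictly increasing for the lexicographic order.

Let $\Sigma$ be the set of $e\in\{-1,0,1\}^\N$ having no run of $N$ non-zero symbols. For $e\in\Sigma$ define
\[
D_e(z):=-z+z^2+(z^3+z^5+\cdots+z^{2n+1})+z^{2n+1}(1-z)\varphi_z(e).
\]
By \eqref{e21}, whenever $e=v-u$ termwise with $u,v$ binary,
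\begin{equation}\label{e32}
D_e(z)=\bl{01^nv}(z)-(10^{2n+1}\bl u)(z).
\end{equation}
So $D_e$ has a unique zero $z_e\in J$ by Lemma \ref{l:two}. We set
\[
q_e:=1/z_e,\qquad Z:=\{q_e:e\in\Sigma\}\subset[p,\beta).
\]
Cylinders are always understood to be non-empty.

\begin{lemma}\label{l:Z}
The map $e\mapsto q_e$ is a homeomorphism from $\Sigma$ onto $Z$, and $Z\subset\B_2$. The image of every cylinder of $\Sigma$ has Hausdorff dimension at least
\[
s_N:=\frac{N-1}{N}\cdot\frac{\log3}{2\log\beta}>0.85 .
\]
\end{lemma}

\begin{proof}
Let $e,\tilde e\in\Sigma$ first differ at position $i$. Computing $D_{\tilde e}(z_e)$ in two ways gives
\begin{equation}\label{e33}
z_e^{2n+1}(1-z_e)\big(\varphi_{z_e}(\tilde e)-\varphi_{z_e}(e)\big)=D_{\tilde e}'(\xi)(z_e-z_{\tilde e})
\end{equation}
for some $\xi$ between $z_e$ and $z_{\tilde e}$. By \eqref{e31} and Lemma \ref{l:two}(i), there is $c>0$ such that
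\[
c\beta^{-2i}\le|z_e-z_{\tilde e}|\le3p^{-2i}.
\]
So the map is a homeomorphism. The cylinder given by a word $w$ contains all sequences $w\,0t_1\,0t_2\ldots$ with $t_j\in\{-1,0,1\}^{N-1}$, and Lemma \ref{l:lower} yields the dimension bound.

Given $e\in\Sigma$, write $e=v-u$ by setting $u_i=v_i$ equal to $0$ and $1$ alternately at the successive indices with $e_i=0$. A run in $u$ or $v$ then contains at most one such index, and $e$ is constant on its other indices. Hence
\begin{equation}\label{e34}
\text{all runs in $u$ and $v$ are shorter than $2N$,}
\end{equation}
and $q_e\in\B_2$ by Lemma \ref{l:two}(ii).
\end{proof}

The base $q_e$ depends only on the difference $v-u$. This allows us to use the relation \eqref{e32} many times along a single expansion.

\begin{proposition}\label{p:dense}
The set of $e\in\Sigma$ with $q_e\in\bigcap_{3\le k\le\aleph_0}\B_k$ is dense in $\Sigma$.
\end{proposition}

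\begin{proof}
Take a sequence in $\Sigma$ and write it as $v-u$ with \eqref{e34}. Let $u^0,v^0$ be the prefixes of $u,v$ of some length $\ell\ge1$. With $m=n/3$, define the words
\begin{align*}
a&:=0(111)^mv^0,& b&:=0(011)^mv^0,\\
\tilde a&:=0(110)^mv^0,& \tilde b&:=0(010)^mv^0.
\end{align*}
Then $a-\tilde a=b-\tilde b=0(001)^m0^\ell=:g$. The sequence $e:=(v^0-u^0)g^\infty$ lies in $\Sigma$ and agrees with the given one in its first $\ell$ terms. It suffices to show that $q:=q_e$ belongs to every $\B_k$.

For $j\ge1$ put
\[
x^j:=\bl{a^jb^\infty}=\bl{01^n\,v^0a^{j-1}b^\infty},\qquad y^j:=10^{2n+1}\bl{u^0\tilde a^{\,j-1}\tilde b^\infty}.
\]
By \eqref{e32} we have $\pi_q(x^j)=\pi_q(y^j)$. In $u^0\tilde a^{\,j-1}\tilde b^\infty$, a run of $u^0$ or $v^0$ is extended by at most two symbols on each side, and the other runs have length at most two. So all runs are shorter than $K$, and $\si y^j\in\U_q$ by Lemma \ref{l:safe}. Thus $y^j$ is the only expansion of $\pi_q(x^j)$ beginning with $1$.

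For the same reason, $a^jb^\infty$ does not contain $10^K$, and can contain $01^K$ only at the start of a copy of $a$. By Lemma \ref{l:safe}, the sequence $x^j$ can branch only at the start of a copy of $\bl a$, where its tail is one of $x^1,\ldots,x^j$. The expansions of $\pi_q(x^j)$ are therefore exactly
\[
x^j\qquad\text{and}\qquad\bl{a^{j-i}}\,y^i\quad(1\le i\le j).
\]
Hence $q\in\B_{j+1}$. The same argument shows that the expansions of $\pi_q(\bl{a^\infty})$ are $\bl{a^\infty}$ and $\bl{a^i}10^{2n+1}\bl{u^0\tilde a^\infty}$ for $i\ge0$. Hence $q\in\B_{\aleph_0}$.
\end{proof}

We turn to the main step. It says that a family of power series of the same shape as $D_e$, and with the same zeros $z_e$, must locally be a shifted copy of that family.

\begin{proposition}\label{p:rigid}
Let $A=\{-1,0,1\}$ or $A=\{-1,1\}$, let $w_0$ be a word occurring in $\Sigma$, and put $X:=\Sigma\cap w_0A^\N$. Let $P$ be a real polynomial and $r\ge0$ an integer. Suppose that for each $e\in X$ there is $F(e)\in A^\N$ such that
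\[
f_e(z):=P(z)+z^r(1-z)\varphi_z(F(e))
\]
vanishes at $z_e$ but not identically. Then there are a cylinder $X'$ of $X$, a sign and an integer $l$ such that
\[
f_e(z)=\pm z^lD_e(z)\qquad\text{for all }e\in X',
\]
as an identity of power series.
\end{proposition}

\begin{proof}
By \eqref{e31}, the equation $f_e(z_e)=0$ determines $F(e)$ uniquely. By compactness, $F$ is continuous. Note that $X$ has no isolated points. We write $[w]$ for the cylinder of $X$ given by a word $w$ extending $w_0$.

\medskip
\emph{Step 1: for some $e$ the zero $z_e$ of $f_e$ is simple.}
Choose $e\in X$ for which the order $\mu$ of this zero is least, and suppose $\mu\ge2$. Let $\tilde e\ne e$ tend to $e$, and put $z=z_{\tilde e}\ne z_e$. Below, $C$ denotes constants independent of $\tilde e$. We have
\[
0<|f_e(z)-f_{\tilde e}(z)|=|f_e(z)|\le C|z-z_e|^2 .
\]
So $F(e)$ and $F(\tilde e)$ first differ at a position $i$ that tends to infinity, and \eqref{e31} gives $z^i\le C|z-z_e|$. On the other hand, $z_e$ is a simple zero of $f_e^{(\mu-1)}$, and $f_{\tilde e}^{(\mu-1)}(z)=0$ by the minimality of $\mu$. Hence
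\[
|z-z_e|\le C|f_e^{(\mu-1)}(z)-f_{\tilde e}^{(\mu-1)}(z)|\le Ci^{\mu}z^{2i}.
\]
These two estimates are incompatible for large $i$.

\medskip
\emph{Step 2: $F$ is nearly affine on a cylinder.}
Let $e^*$ be given by Step 1, and put $z_*:=z_{e^*}$. For distinct $e,\tilde e\in X$ define
\[
Q_{e,\tilde e}(z):=\frac{\varphi_z(F(\tilde e))-\varphi_z(F(e))}{\varphi_z(\tilde e)-\varphi_z(e)}\qquad(z\in J).
\]
By \eqref{e33} and its analogue for $f_{\tilde e}$, as $e,\tilde e\to e^*$ we have
\[
Q_{e,\tilde e}(z_e)\longrightarrow\kappa:=z_*^{2n+1-r}\,\frac{f_{e^*}'(z_*)}{D_{e^*}'(z_*)}\ne0 .
\]
In particular $F(e)\neq F(\tilde e)$ for $e,\tilde e$ near $e^*$. Let $i$ be the first position where $e,\tilde e$ differ, and $j$ the first where $F(e),F(\tilde e)$ differ. By \eqref{e31} and the convergence above, $j-i$ stays bounded. Now $Q_{e,\tilde e}(z)$ is $z^{2(j-i)}$ times a quotient of two power series whose coefficients are bounded by $2$ and whose moduli are at least $0.1$ on $J$. So these functions are uniformly Lipschitz on $J$, and it follows that $Q_{e,\tilde e}(z_*)\to\kappa$ as well.

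Replacing $P,F$ by $-P,-F$ if necessary, assume $\kappa>0$. From now on write
\[
\varphi:=\varphi_{z_*},\qquad\la:=z_*^2,\qquad h:=\frac{\la}{1-\la},\qquad\delta:=3\cdot10^{-5}.
\]
Thus $\varphi(A^\N)\subset[-h,h]$, and $3\la^{N-2}<\delta$.

Call a word \emph{fresh} if its last two symbols are different. Choose a fresh word $w$ with $[w]$ sufficiently close to $e^*$, and let $\hat w$ be the longest common prefix of the sequences $F(e)$, $e\in[w]$. For $e\in[w]$ put
\[
y(e):=\varphi(\si^{|w|}e),\qquad\hat y(e):=\varphi(\si^{|\hat w|}F(e)).
\]
By our choice of $w$, there is $c>0$ such that
\begin{equation}\label{e35}
c\le\frac{\hat y(\tilde e)-\hat y(e)}{y(\tilde e)-y(e)}\le(1+10^{-4})c\qquad\text{for all distinct }e,\tilde e\in[w].
\end{equation}

\medskip
\emph{Step 3: the quotients in \eqref{e35} are within $10^{-3}$ of $1$.}
A fresh word can be followed by $N-2$ copies of $1$, and also by $N-2$ copies of $-1$. So $y$ comes within $3\la^{N-1}<\delta\la$ of both ends of $[-h,h]$. Since $\hat y$ takes values in $[-h,h]$, we get $c(h-\delta\la)\le h$, and so $c\le1+10^{-4}$.

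For the lower bound, let $\tau\in\{1,2\}$ be the distance between neighbouring elements of $A$, and put $\gamma:=\tau-2h>0.1$. The first symbol of $\si^{|\hat w|}F(e)$ is a continuous, non-decreasing and non-constant function of $e\in[w]$. It therefore jumps between two elements $e\prec\tilde e$ of $[w]$ that have no element of $[w]$ between them. For this pair,
\[
\hat y(\tilde e)-\hat y(e)\ge\gamma\la .
\]
At the first position where $e$ and $\tilde e$ differ, their symbols are neighbours in $A$. After it, $e$ continues with $N-1$ copies of $1$, and $\tilde e$ with $N-1$ copies of $-1$. Hence
\[
y(\tilde e)-y(e)\le(\gamma+6\la^N)\la\le(\gamma+\delta)\la .
\]
Thus $(1+10^{-4})c\ge\gamma/(\gamma+\delta)\ge1-3\cdot10^{-4}$, which proves the claim. In terms of $E:=\hat y-y$, it reads
\begin{equation}\label{e36}
|E(e)-E(\tilde e)|\le10^{-3}|y(e)-y(\tilde e)|\qquad\text{for all }e,\tilde e\in[w].
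\end{equation}

\medskip
\emph{Step 4: $\si^{|\hat w|}F(e)=\si^{|w|}e$ for all $e\in[w]$.}
Suppose inductively that, for every $e\in[w]$, these two sequences agree in their first $m\ge0$ terms. Fix $e\in[w]$. There is a cylinder $[wt]$, with $|t|=m$ and $wt$ fresh, such that $e$ begins with $wt$ except possibly for the last symbol of $t$. Indeed, for $m=0$ take $t$ empty, and for $m\ge1$ choose that symbol in $A$ to be different from the one before it.

On $[wt]$, both $y$ and $\hat y$ take values in the interval with centre $\varphi(t0^\infty)$ and radius $h\la^m$. Since $wt$ is fresh, $y$ comes within $\delta\la^{m+1}$ of both ends of this interval. So $E\ge-\delta\la^{m+1}$ at some point of $[wt]$, and $E\le\delta\la^{m+1}$ at another. The values of $y$ at these points differ from $y(e)$ by at most $2h\la^{m-1}<10\la^{m+1}$. By \eqref{e36},
\[
|E(e)|\le(\delta+10^{-2})\la^{m+1}<0.1\,\la^{m+1}.
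\]
In view of \eqref{e31}, the two sequences also agree at position $m+1$. This completes the induction.

\medskip
Finally, put $l:=r+2|\hat w|-2|w|-2n-1$. By Step 4, for $e\in[w]$ the difference $f_e(z)-z^lD_e(z)$ is a Laurent polynomial that does not depend on $e$. It vanishes at the infinitely many points $z_e$, $e\in[w]$, so it is zero.
\end{proof}

Applying this proposition once with each of the two alphabets rules out a third expansion.

\begin{proposition}\label{p:meagre}
The set $\{e\in\Sigma:q_e\in\T\}$ is meagre in $\Sigma$.
\end{proposition}

\begin{proof}
Fix one of the cases of Lemma \ref{l:three} together with its data: $(d,\tilde d)$ in case (a), $(d,w)$ in case (b), or $(w_1,w_2,w_3)$ in case (c). There are countably many such choices. Let $Y$ be the set of $e\in\Sigma$ for which $q_e$ satisfies the corresponding condition. It is closed, by the compactness of $\{0,1\}^\N$. So it suffices to prove that $Y$ contains no cylinder.

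In case (a) the set $Y$ is finite. In case (b), \eqref{e21} and Lemma \ref{l:upper} give
\[
\dim_H\{q_e:e\in Y\}\le\frac{\log2}{2\log1.8}<0.6,
\]
so $Y$ contains no cylinder by Lemma \ref{l:Z}.

Consider case (c), and suppose $Y$ contains a cylinder. Call a triple $d^i=w_i\bl{v^i}$, $i=1,2,3$, a \emph{witness} for $e$ if $d^1(z_e)=d^2(z_e)=d^3(z_e)$. By \eqref{e21},
\[
f_e(z):=d^1(z)-d^2(z)=P(z)+z^{|w_1|-1}(1-z)\varphi_z(v^1-v^2),
\]
where $P$ is a fixed polynomial. This series vanishes at $z_e$, and it is non-zero because $w_1\ne w_2$. By \eqref{e31} it does not depend on the choice of witness. Proposition \ref{p:rigid} with $A=\{-1,0,1\}$ gives a word $w$ occurring in $\Sigma$ and an integer $l$ such that every $e\in\Sigma$ beginning with $w$ lies in $Y$ and satisfies
\begin{equation}\label{e37}
f_e(z)=\pm z^lD_e(z).
\end{equation}

Now restrict to $X:=\Sigma\cap w\{-1,1\}^\N$. For $e\in X$, all coefficients of $D_e$ of degree greater than $2n+2|w|+2$ equal $\pm1$. So by \eqref{e37} there is $j_0$ such that every witness for every $e\in X$ satisfies $d^1_j+d^2_j=1$ for all $j>j_0$. In other words,
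\begin{equation}\label{e38}
d^1(z)+d^2(z)=\frac z{1-z}+S(z),
\end{equation}
where $S$ belongs to a fixed finite set of polynomials. For each $S$, the set of $e\in X$ having a witness that satisfies \eqref{e38} is closed. Finitely many of these sets cover $X$, so one of them contains a cylinder of $X$.

For $e$ in this cylinder choose such a witness, and put $g_e(z):=2d^3(z)-d^1(z)-d^2(z)$. By \eqref{e21} and \eqref{e38},
\[
g_e(z)=\tilde P(z)+z^{|w_3|-1}(1-z)\varphi_z\big((2v^3_i-1)_{i\ge1}\big)
\]
for a fixed polynomial $\tilde P$. We have $g_e(z_e)=0$. Moreover $g_e\equiv f_e\pmod2$ coefficientwise, so $g_e\not\equiv0$. Proposition \ref{p:rigid} with $A=\{-1,1\}$ now gives some $e$ and an integer $\tilde l$ with
\[
g_e(z)=\pm z^{\tilde l}D_e(z).
\]
The lowest term of $D_e$ is $-z$, so comparison with \eqref{e37} modulo $2$ shows that $\tilde l=l$. Hence $g_e=\pm f_e$, which means that $d^3=d^1$ or $d^3=d^2$. This is impossible, since none of $w_1,w_2,w_3$ is a prefix of another.
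\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
Choose $N\ge12$ with $s_N>\frac{\log3}{2\log\beta}-\varepsilon$, and then choose $p>\beta-\varepsilon$. By Lemma \ref{l:Z}, the set $Z$ is a Cantor set contained in $\B_2\cap(\beta-\varepsilon,\beta)$ and satisfies (iii). Statements (i) and (ii) are Propositions \ref{p:dense} and \ref{p:meagre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Let $3\le k\le\aleph_0$. By Theorem \ref{main:2}, the set $\B_k\cap Z$ is dense and meagre in the compact set $Z$. By Baire's theorem it is not a $G_\delta$ subset of $Z$. So $\B_k$ is not a $G_\delta$ set, and in particular it is not closed. The case $k=2$ is Theorem \ref{th:KK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Let $Z$ be as in Theorem \ref{main:2}. By (i) we have $Z\setminus\T\subset\overline{\B_k}\setminus\T$. Suppose $Z\setminus\T$ is covered by countably many compact sets. By (ii) and Baire's theorem, one of them contains a non-empty relatively open subset of $Z$. By (iii), its upper box dimension is at least $\frac{\log3}{2\log\beta}-\varepsilon$. Since packing dimension coincides with modified upper box dimension \cite{Fal}, the same bound holds for $\dim_P(Z\setminus\T)$. Now let $\varepsilon\to0$.
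\end{proof}

\section{Hausdorff dimension of $\T$ and $\B_2$ below $\beta$}\label{s4}

The two halves of Theorem \ref{main:4} correspond to the two ways of aligning blocks. For expansions of equal parity, the difference has only three possibilities in each pair of positions. For opposite parities it has four, and $3<\beta^2<4$.

\begin{proof}[Proof of the upper bound in Theorem \ref{main:4}]
The set $\bigcup_{q<q_{KL}}\U_q$ is countable, by \cite{GS} and monotonicity. As in the proof of Lemma \ref{l:three}, each $q\in\T\cap(1,q_{KL})$ satisfies $\pi_q(d)=\pi_q(\tilde d)$ for two distinct sequences with tails in this set. So $\T\cap(1,q_{KL})$ is at most countable.

Let $q\in\T\cap[q_{KL},\beta]$. Case (a) of Lemma \ref{l:three} accounts for countably many $q$. In case (b) we consider the series $(w\bl v)(z)-d(z)$, and in case (c) the series $(w_1\bl{v^1})(z)-(w_2\bl{v^2})(z)$. These series are non-zero and vanish at $1/q$. By \eqref{e21} they belong to countably many families of the kind in Lemma \ref{l:upper}, each with $\#A\le3$. Applying that lemma with $\rho=1/q_{KL}$ gives the bound.
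\end{proof}

\begin{proof}[Proof that $\dim_H(\B_2\cap(1,\beta{]})=1$]
Let $L\ge6$ be even. Truncating a $\beta$-expansion after $L-4$ digits lowers its value by at most $\beta^{4-L}/(\beta-1)<14\beta^{-L}$. So each of the intervals
\[
\big[17j\beta^{-L},\,(17j+14)\beta^{-L}\big],\qquad0\le j<\lfloor\beta^L/17\rfloor,
\]
contains the value of a word of length $L-4$. Choose one such word for each $j$ and append $0011$ to it. This gives a set $W$ of $\lfloor\beta^L/17\rfloor$ words of length $L$, whose values in base $\beta$ differ pairwise by at least $3\beta^{-L}$.

Take $p\in[p_L,\beta)$ so close to $\beta$ that these values differ by at least $2q^{-L}$ in every base $q\in[p,\beta]$. Since $1/(q-1)\le5/4$, it follows that
\begin{equation}\label{e41}
|\pi_q(t)-\pi_q(\tilde t)|\ge\tfrac34\beta^{-iL}\qquad(p\le q\le\beta)
\end{equation}
whenever $t,\tilde t\in W^\N$ first differ in their $i$th word.

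For $t\in W^\N$, define binary sequences $u,v$ by
\[
t=v_1\overline{u_1}\,v_2\overline{u_2}\,v_3\overline{u_3}\ldots .
\]
Every word of $W$ ends with $0011$, so all runs in $u$ and $v$ are shorter than $L$. Apply Lemma \ref{l:two} with $K=L$, a fixed large $n$, and $j=2n+2$. By \eqref{e21}, the series appearing there has the form
\[
G_t(z)=H(z)+z^{2n+2}(1-z)\,t(z),
\]
where $H$ does not depend on $t$. Its zero $\zeta_t\in[1/\beta,1/p]$ satisfies $1/\zeta_t\in\B_2$. If $t,\tilde t$ first differ in their $i$th word, then Lemma \ref{l:two}(i) and \eqref{e41} give
\[
6|\zeta_t-\zeta_{\tilde t}|\ge|G_{\tilde t}(\zeta_t)|=|G_{\tilde t}(\zeta_t)-G_t(\zeta_t)|\ge c\beta^{-iL},
\]
with $c>0$ independent of $t$ and $\tilde t$. By Lemma \ref{l:lower},
\[
\dim_H\big(\B_2\cap(1,\beta]\big)\ge\frac{\log\lfloor\beta^L/17\rfloor}{L\log\beta}.
\]
The right-hand side tends to $1$ as $L\to\infty$. The remaining assertions of Theorem \ref{main:4} follow at once from the two dimension statements.
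\end{proof}

\end{document}
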